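# Critical Tilt and Zigzag Faceting in the Terrace-Ledge-Kink Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Terrace-Ledge-Kink (TLK) model of Abraham, Essler and Latrémolière in the ferroelectric region of negative kink energy, where its solution had only been conjectured. At a critical tilt the rough phase gives way to a phase of spontaneously slanted ledges. On a cylinder of circumference $2N$ we obtain the generating function of height fluctuations in this phase, and in a window of width $N^{-2/3}$ around the transition. In the window it is an explicit scaling function, independent of the couplings, which reduces to the $c=1$ result on the rough side. The proofs make no assumption about the Bethe roots.

## I. Introduction

Abraham, Essler and Latrémolière (AEL) [1] described a vicinal crystal surface by non-crossing ledges with a kink fugacity $w$ and a contact interaction $b$. For $w<1$ they found a faceting transition at half filling, and they treated the rough phase by conformal field theory with $c=1$.

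They left two matters open. For $w>1$ they proposed a distribution of Bethe roots at half filling, supported by numerical checks. They also noted that the height variance along the ledges might contain a linear term $E_y\,y$. They showed that $E_y=0$ for free fermions, and argued from the stiffness of the ledges that it vanishes whenever the roots have a finite density.

In this paper we solve the region $w>1+e^{b/2}$ at every ledge density $D$. The proposed root distribution is correct, but the stiffness argument fails. There is a critical density $D_*$, and

$$E_y=0\quad(D<D_*),\qquad 0<E_y<\infty\quad(D=D_*),\qquad E_y=\infty\quad(D_*<D<1).$$

Our main result, Theorem 3, is the exact scaling function which joins these regimes. Theorem 2 gives the exponentially long correlation scale above $D_*$, with its prefactor.

The model is a six-vertex model, and our region has $\Delta>1$. Recent proofs of Gaussian free field behaviour [2,3] concern $\Delta<1$ at zero slope. For $\Delta>1$, Bukman and Shore [4] predicted a lens of coexisting slopes. Aggarwal [5] proved that its interior carries no pure state and that its boundary carries unique ones, of Kardar-Parisi-Zhang (KPZ) type. The density $D_*$ and the slant $\sigma$ found below can be read off from this lens, and we do not claim them as new.

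Finite-size scaling at KPZ points was studied by Gwa and Spohn [6], Kim [7] and Derrida and Lebowitz [8]; see also the review [9]. In those works the space direction of the growth process is periodic, and the counting function has a quadratic critical point. Here the *time* direction runs around the cylinder and the critical point is cubic. We know of no earlier calculation of the resulting scaling function.

We use nonlinear integral equations of the kind introduced in [10] and made rigorous for $\Delta<1$ in [11]. The maximal eigenvalue is identified by continuation in the couplings, an idea due to Yang and Yang [12].

## II. The model

A row has $2N$ edges, of which $M$ carry a ledge, and $D=M/N$. The transfer matrix has two layers of vertices. The first joins edges $(2j-1,2j)$ and the second joins $(2j,2j+1)$. A vertex has weight $1$ if it is empty and $e^b$ if it carries two ledges. A single ledge either keeps its position, with weight $1$, or makes a kink, with weight $w$. By particle-hole symmetry we may take $M\le N$.

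To measure heights we give a factor $e^{H}$ to each kink from edge $2N$ to edge $1$, and $e^{-H}$ to the reverse kink. The resulting matrix $T(H)$ is primitive. Its largest eigenvalue $\Lambda(H)$ is therefore simple and analytic, and it is even in $H$ by reflection symmetry.

The net number of these kinks in $n$ double rows is the height difference $\Delta_n$ along the cylinder. On the infinitely long cylinder,

$$\lim_{n\to\infty}\frac1n\log\langle e^{H\Delta_n}\rangle=\log\frac{\Lambda(H)}{\Lambda(0)},\qquad E_N:=\lim_{n\to\infty}\frac{\langle\Delta_n^2\rangle}{n}=(\log\Lambda)''(0).\tag{1}$$

The coefficient $E_y$ of AEL is $\lim_N E_N$, the length being sent to infinity first.

Throughout, $w>1+e^{b/2}$. We define $r,q\in(0,1)$ by

$$e^b=(w-r)(w-1/r),\qquad q=\frac{w-1/r}{w-r}.\tag{2}$$

In the notation of [1], $q=e^{-2\gamma}$ and $r=e^{\gamma-\omega/2}$. We also put

$$m=\frac{1-r}{1+r}=\sqrt{\frac{(w-1)^2-e^b}{(w+1)^2-e^b}},\qquad D_*=1-m,\qquad \Lambda_*=w^{2N}(w-r)^{2(M-N)}.\tag{3}$$

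All estimates are for large $N$, and are uniform for $D$ in compact subsets of the stated ranges.

Section III gives the Bethe Ansatz equations, section IV the phase diagram and section V the height fluctuations. The proofs are in appendices A to E.

## III. Bethe Ansatz equations

For $0\le a<1$ let

$$B_a(z)=\frac{z-a}{1-az},\qquad P_a(x)=\frac{1-a^2}{1+a^2-2a\cos x},\qquad \theta_a(x)=\int_0^xP_a ,$$

so that $B_a(e^{ix})=e^{i\theta_a(x)}$. The Bethe Ansatz equations and the associated eigenvalue are

$$e^H\left(\frac{B_r(z_j)}{B_{qr}(z_j)}\right)^N\prod_{l=1}^MB_q(z_j/z_l)=(-1)^{M-1},\tag{4}$$

$$\Lambda_B=(w-r)^{2M}\prod_{j=1}^M\frac{(1-qrz_j)(1-qr/z_j)}{(1-rz_j)(1-r/z_j)}.\tag{5}$$

With $z_j=e^{ix_j}$ and $I_j=j-(M+1)/2$, the relevant logarithmic form is

$$N(\theta_r-\theta_{qr})(x_j)+\sum_l\theta_q(x_j-x_l)=2\pi I_j+iH.\tag{6}$$

For $q=H=0$ and symmetric roots this becomes

$$Z_0(x_j)=2\pi I_j,\qquad Z_0(x)=N\theta_r(x)-(N-M)x.\tag{7}$$

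The function $Z_0$ is odd, it is strictly concave on $[0,\pi]$, and $Z_0(\pi)=\pi M$. Hence (7) has a unique solution $x_j^0\in(-\pi,\pi)$, and $Z_0'(x_j^0)>0$.

The following criterion, proved in appendix A, selects the maximal eigenvalue. In it $q$ varies at fixed $r$, with $w$ and $b$ given by (2).

**Lemma 1.** *Let $(\{z_j\},H)$ be a continuous family of solutions of (4), depending on $q\in[0,q_0]$ and on a parameter $\tau$ in an interval around $0$. Suppose that:*

- *the set of roots is invariant under complex conjugation, and $H$ is real;*
- *$H$ and $\Lambda_B$ are analytic in $(q,\tau)$;*
- *at $q=\tau=0$ we have $z_j=e^{ix_j^0}$ and $H=0$.*

*Then $\Lambda_B=\Lambda(H)$ for $q>0$.*

## IV. Phase diagram

For $0<x_F<\pi$ define $\rho$ on $[-x_F,x_F]$ by

$$\rho=P_r-P_{qr}+K\rho,\qquad (K\rho)(x)=\frac1{2\pi}\int_{-x_F}^{x_F}P_q(x-x')\rho(x')\,dx'.\tag{8}$$

**Theorem 1.**

*(a) If $0<D<D_*$, there is a unique $x_F$ with $\frac1{2\pi}\int\rho=D$. For this $x_F$,*

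$$\log\Lambda(0)=Nf(D)+O(1/N),\qquad f(D)=\frac1{2\pi}\int_{-x_F}^{x_F}\rho(x)\log|w+B_r(e^{ix})|^2dx,$$

*and $E_N=O(1/N)$.*

*(b) If $D_*<D\le1$, then $\log\Lambda(0)=\log\Lambda_*+O(e^{-cN})$. The roots $x_j$ are real and satisfy (7) up to $O(e^{-cN})$. They fill the whole circle with density $(P_r-1+D)/2\pi$.*

At $D=1$, part (b) is the distribution conjectured in appendix C of [1], whose variable is $x/2$.

Above $D_*$ the free energy is linear in $D$. Below $D_*$ it is analytic and tends to $0$ as $D\to0$, whereas the linear function tends to $2\log[w/(w-r)]\ne0$. The free energy is therefore singular at $D_*$.

The transition can be driven by tilt or by temperature. For repulsive ledges with negative kink energy, $D_*$ goes from $1$ at $w=1+e^{b/2}$ to $0$ at zero temperature. Every surface with $0<D<1$ thus meets it on cooling.

## V. Height fluctuations

### A. The zigzag phase

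For $D_*<D<1$ define $\eta,I,\sigma,\epsilon_N>0$ by

$$2r\cosh\eta=\frac{1-r^2}{1-D}-1-r^2,\qquad I=D\eta-\log\frac{1+re^{\eta}}{1+re^{-\eta}},$$

$$\sigma^2=\Big(1-\frac{1-D}{m}\Big)\big(1-m(1-D)\big),\qquad \epsilon_N=\frac{e^{-NI}}{\sqrt{2\pi N(1-D)\sigma}}.\tag{9}$$

**Theorem 2.** *Uniformly for real $|H|\le N^{-2}$,*

$$\log\frac{\Lambda(H)}{\Lambda(0)}=\sigma\Big(\sqrt{H^2+4\epsilon_N^2}-2\epsilon_N\Big)\big(1+O(1/N)\big).\tag{10}$$

*In particular $E_N=\dfrac{\sigma}{2\epsilon_N}(1+O(1/N))$. Moreover, $T(0)$ has an eigenvalue $\Lambda_1$ with*

$$\log\frac{\Lambda(0)}{\Lambda_1}=4\sigma\epsilon_N\big(1+O(1/N)\big).$$

The leading term of (10) is the generating function of a path whose slope is $\pm\sigma$ and reverses at rate $2\sigma\epsilon_N$. This is why we speak of a zigzag phase. A field $|H|\gg\epsilon_N$, which may be exponentially small, already selects one of the two slants. Such two-level forms are familiar from first-order transitions on cylinders [13].

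### B. The critical tilt

Put

$$\ell=\Big(\frac{Nm(1-m^2)}4\Big)^{1/3},\qquad \chi=\frac{1-m^2}2,\qquad t_N=\frac{N(D-D_*)}{\ell}.\tag{11}$$

For real $t$, write $t_+=\max(t,0)$. For $Y\ge\sqrt{t_+}$ set

$$X=\sqrt{3(Y^2-t)},\qquad y=\tfrac83Y^3-2tY .$$

Then $y$ increases with $Y$. With $n_F(y)=1/(1+e^y)$ and integrals taken over this range, define

$$\mathcal H(\nu)=\frac1\pi\int X\,[n_F(y-\nu)-n_F(y+\nu)]\,dy,\tag{12}$$

$$\mathcal F(\nu)=\frac1\pi\int XY\,[n_F(y-\nu)+n_F(y+\nu)]\,dy-\frac{2}{45\pi}(-3t)_+^{5/2}.\tag{13}$$

The function $\mathcal H$ is an increasing bijection of the real line.

**Theorem 3.** *Suppose that $t_N\to t\in\mathbb R$. Then, for every real $\nu$,*

$$\ell^2\log\frac{\Lambda(\mathcal H(\nu)/\ell)}{\Lambda_*}\longrightarrow\chi\,\mathcal F(\nu),\qquad E_N\longrightarrow\chi\,\mathcal E(t),\qquad \mathcal E(t)=\frac{\mathcal F''(0)}{\mathcal H'(0)^2}.\tag{14}$$

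The couplings enter only through the scale factors $\ell$ and $\chi$. For $t>0$ and $|\nu|<\frac23t^{3/2}$ the scaling functions are series of Airy functions:

$$\mathcal H=2\sum_{n\ge1}(-1)^{n-1}\frac{\mathrm{Ai}(n^{2/3}t)}{n^{4/3}}\sinh n\nu,\qquad \mathcal F=2\sum_{n\ge1}(-1)^{n}\frac{\mathrm{Ai}'(n^{2/3}t)}{n^{5/3}}\cosh n\nu.\tag{15}$$

Three limits are of interest.

- **The critical point.** At $t=0$ we have $X=\pi\,\mathrm{Ai}(0)\,y^{1/3}/\Gamma(4/3)$ and $XY=\pi|\mathrm{Ai}'(0)|\,y^{2/3}/\Gamma(5/3)$. Let $L(s)=\sum_{n\ge1}(-1)^{n-1}n^{-s}$, continued analytically. Then
$$\mathcal F(0)=2|\mathrm{Ai}'(0)|\,L(5/3),\qquad \mathcal E(0)=\frac{|\mathrm{Ai}'(0)|\,L(-1/3)}{2\,\mathrm{Ai}(0)^2L(1/3)^2}\approx1.32 .$$
The finite-size correction to $\log\Lambda(0)$ is of order $N^{-2/3}$, in place of the conformal $N^{-1}$.

- **The rough side.** As $t\to-\infty$ we have $X\sim X_0=\sqrt{3|t|}$ and $Y\sim y/2|t|$. Hence
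$$\mathcal F(0)=-\frac{2X_0^5}{45\pi}+\frac{\pi X_0}{12|t|}(1+o(1)),\qquad \mathcal E(t)\sim\frac{\pi}{2\sqrt3\,|t|^{3/2}}.$$
The first term is extensive, of order $N(D_*-D)^{5/2}$. The second contributes $\pi v_F/6N$ to $\log\Lambda(0)$, where $v_F/N=\chi X_0/(2|t|\ell^2)$. This $v_F/N$ is the ratio of the derivatives, at the Fermi point $\zeta=X_0$, of the energy $\chi\zeta^2/2\ell^2$ and the phase $\zeta^3/3+t\zeta$ (see appendix E). We thus recover $c=1$.

- **The zigzag side.** As $t\to+\infty$ the terms $n=1$ dominate (15). They reproduce the form (10) and give $\mathcal E(t)\sim\sqrt\pi\,t^{3/4}e^{2t^{3/2}/3}$.

## VI. Discussion

With negative kink energy the TLK model has a critical tilt that is visible in its thermodynamics, in contrast with the case $w<1$ treated in [1]. At this tilt the root density vanishes quadratically at $x=\pi$, where the two ends of the Fermi sea meet. Beyond it the sea has no ends, and the conformal description is lost.

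The slant $\sigma$ agrees with [4,5]. The two families of diagonal edges have ledge densities $n_\pm=(D\pm\sigma)/2$. By (9) these satisfy $(1-n_+)(1-n_-)=n_+n_-/r^2$, which is the boundary of the coexistence lens. The stiffness argument for $E_y=0$ fails because a slant between $-\sigma$ and $\sigma$ costs no bulk free energy.

Our results concern the generating function (1). We have not proved that individual configurations converge to a zigzag path, nor that $\Lambda_1$ is the second largest eigenvalue. The region $w\le1+e^{b/2}$ is not treated here. We expect (12) and (13) to hold for other KPZ systems that are periodic in time, but have proved them only for this model.

## Appendix A: Bethe vectors and the maximal eigenvalue

**Bethe vectors.** For one ledge put

$$\psi_s(2j-1)=e^{ipj},\qquad \psi_s(2j)=s\,e^{ipj},\qquad e^{ip}=\frac{w+s}{w+1/s}.$$

The first layer sends $\psi_s(y)$ to $(w+s)\psi_s(y-1)$, and the second acts in the same way on the shifted function. The two layers therefore multiply $\psi_s$ by $(w+s)(w+1/s)$.

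For $M$ ledges at $y_1<\dots<y_M$ put

$$\Psi=\sum_{\pi\in S_M}\mathrm{sgn}\,\pi\prod_{i<j}W(s_{\pi j},s_{\pi i})\prod_i\psi_{s_{\pi i}}(y_i),\qquad W(s,s')=(1+ws)(w+s')-e^bs'.$$

At a doubly occupied vertex the ordering $(s,s')$ gives $e^bs'$, whereas the one-ledge rule would give $(1+ws)(w+s')$. The difference is $W(s,s')$. It cancels between the two orderings, whose coefficients are proportional to $W(s',s)$ and $-W(s,s')$.

The boundary condition $\Psi(y_2,\dots,y_M,y_1+2N)=e^{-H}\Psi(y_1,\dots,y_M)$ holds if

$$e^{H+iNp_j}\prod_{l\ne j}\frac{W(s_j,s_l)}{W(s_l,s_j)}=(-1)^{M-1}.$$

In that case $T(H)\Psi=\prod_j(w+s_j)(w+1/s_j)\,\Psi$. Substituting $s=B_r(z)$ and using (2) gives

$$w+s=(w-r)\frac{1-qrz}{1-rz},\qquad W(s,s')=\frac{w(1-r^2)(w-r)(z-qz')}{(1-rz)(1-rz')}.$$

Equations (4) and (5) follow.

**Proof of Lemma 1.** Consider first the free-fermion point $w=1$, $e^b=0$, $H=0$. There $T$ is the $M$-th exterior power of a one-ledge matrix. That matrix has $N$ zero eigenvalues, and the eigenvalues $|1+s|^2$ with $s^N=(-1)^{M-1}$.

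The dominant eigenvalue of $T$ is thus simple, and it corresponds to $s_j=e^{2\pi iI_j/N}$. Since these $s_j$ are distinct and differ from $-1$, the vector $\Psi$ is a nonzero Slater determinant. By continuity, any solution of the Bethe Ansatz equations close to this one, at nearby couplings, also gives the dominant eigenvalue.

Now put $\nu=H-i\sum_lx_l$, so that (6) reads

$$N(\theta_r-\theta_{qr})(x_j)+\sum_l[\theta_q(x_j-x_l)+x_l]=2\pi I_j+i\nu.$$

At $q=0$ the left side is $Z_0(x_j)$, so the Jacobian at $x^0$ is diagonal and invertible. Fix $r_1\in(r,1)$. The implicit function theorem gives a unique analytic solution near $x^0$ for $r'\in[r,r_1]$ and small $q,\nu$. For real parameters it is invariant under $x_j\to-\bar x_{M+1-j}$, so $H$ is real.

Equation (7) gives $|\theta_{r'}(x_j^0)|\le\pi(1-1/N)$. As $r'\to1$ this forces $x_j^0\to0$, and hence $s_j\to e^{2\pi iI_j/N}$, while $w=1/r'\to1$ and $e^b=0$.

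If $r_1$ is close enough to $1$, we therefore have $\Lambda_B=\Lambda(H)$ near $(q,r',\nu)=(0,r_1,0)$. Both sides are real analytic for $q>0$, so the equality extends to $r'=r$.

Near $q=\tau=0$ the family in the lemma has real $\nu$, and it coincides with this solution by uniqueness. Analytic continuation in $(q,\tau)$ completes the proof. ∎

In the remaining appendices $q_0$ is the physical value of $q$, and all estimates are uniform in $q\in[0,q_0]$.

## Appendix B: The massless phase

We prove Theorem 1(a). The operator $K$ is positive, and its supremum norm satisfies $\|K\|<1$. Put $c_F=P_r(x_F)$. Since $P_q*P_r=2\pi P_{qr}$ on the full circle, (8) gives

$$(1-K)(\rho-P_r+c_F)=\frac1{2\pi}\int_{x_F<|x'|<\pi}P_q(x-x')\,[c_F-P_r(x')]\,dx'.$$

The right side is positive and at most $(c_F-m)(1-K)1$. Hence

$$0\le P_r(x)-P_r(x_F)<\rho(x)\le P_r(x)-m.$$

It follows that $D=\frac1{2\pi}\int\rho$ tends to $0$ as $x_F\to0$ and to $D_*$ as $x_F\to\pi$. Differentiating (8) gives

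$$\frac{dD}{dx_F}=\frac{\rho(x_F)}{\pi}\,[(1-K)^{-1}1](x_F)>0.$$

Thus $x_F$ is unique, and it is analytic in $(D,q)$.

Let $\xi(x)=\int_0^x\rho$. Define $\bar x_j$ by $N\xi(\bar x_j)=2\pi I_j$, and seek roots with $N\xi(x_j)=2\pi I_j+d_j$. For $F$ analytic near $[-x_F,x_F]$ and complex $|d_l|\le2$, the midpoint rule and Taylor's formula give

$$\sum_lF(x_l)=\frac N{2\pi}\int F\rho+\sum_l\frac{F'(\bar x_l)\,d_l}{N\rho(\bar x_l)}+O(1/N).\tag{B1}$$

Apply this to $F(x')=\theta_q(x_j-x')$ and use the integrated form of (8). Equation (6) becomes

$$d=iH+K_Nd+O(1/N),\qquad (K_N)_{jl}=\frac{P_q(\bar x_j-\bar x_l)}{N\rho(\bar x_l)}.$$

The row sums of $K_N$ are at most $\|K\|+O(1/N)$. The remainder is holomorphic in $d$, so by Cauchy's estimate its Lipschitz constant on $\max|d_l|\le1$ is $O(1/N)$. For complex $H$ in a fixed small disc, the right side is therefore a contraction of this polydisc.

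The fixed point is analytic in $(q,H)$ and equals $iH(1-K_N)^{-1}1+O(1/N)$. By uniqueness it has the symmetry $x_j\to-\bar x_{M+1-j}$ for real $H$, and it reduces to $x^0$ at $q=H=0$. Lemma 1 applies with $\tau=H$.

Finally, use (B1) with the even function $F=\log|w+B_r(e^{ix})|^2$. The term linear in $H$ vanishes by parity. So $\log\Lambda_B=Nf(D)+O(1/N)$ throughout the disc, and Cauchy's estimate gives $E_N=O(1/N)$. ∎

## Appendix C: A nonlinear integral equation

Let $\beta=e^\nu$ and define

$$g(z)=(-z)^M\Big(\frac{1-r/z}{1-rz}\Big)^N,\qquad k(z)=\frac{rz}{1-rz}-\frac r{z-r},$$

$$Q_a(z)=\frac{az}{1-az}+\frac a{z-a},\qquad R=\sum_{n\ge1}Q_{q^n}.$$

Note that $g(e^{ix})=e^{i(Z_0(x)-\pi M)}$, $g(1/z)=1/g(z)$, $k(1/z)=-k(z)$ and $R(1/z)=R(z)$.

We use two counterclockwise, piecewise smooth contours $\Gamma_\pm$ with the following properties.

- Each is symmetric under conjugation and meets every ray from $0$ once.
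- $\Gamma_-$ lies inside $\Gamma_+$, except along a common arc $S$, which may be a point or empty. We call the open region between them $\mathcal D$.
- The point $r$ is inside $\Gamma_-$, and $1/r$ is outside $\Gamma_+$.
- On each ray the ratio of the inner to the outer radius exceeds $q_0$ by a fixed margin. Then $R(z/z')$ is holomorphic and bounded for $z,z'$ near $\bar{\mathcal D}\cup S$.

Put $G=\beta g$ on $\Gamma_-\setminus S$ and $G=1/(\beta g)$ on $\Gamma_+\setminus S$. We call the contours *admissible* if two further conditions hold. At each point, $|G|\le\frac12$ or $|\arg G|\le\frac\pi2$. On $S$, a continuous branch of $\log\beta g$ has imaginary part in $[-\frac\pi2,\frac\pi2]$ at both ends. Set

$$\delta=\int_{\Gamma_\pm\setminus S}|G|\,|dz|+\int_S(1+|\log\beta g|)\,|dz|.$$

For $|V|\le\frac14$ put $A=\beta ge^V$. Using principal logarithms off $S$, define

$$\mathcal L[F]=\frac1{2\pi i}\Big(\int_{\Gamma_-\setminus S}F\log(1+A)-\int_{\Gamma_+\setminus S}F\log(1+A^{-1})+\int_SF\log A\Big)\frac{dz}z .$$

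**Lemma 2.** *For admissible contours and small $\delta$, the equation*

$$V(z)=-\mathcal L[R(z/\cdot)]\tag{C1}$$

*has a unique solution with $|V|\le\frac14$. It is $O(\delta)$ and analytic in $(q,\nu)$. The function $1+A$ has exactly $M$ zeros $z_j$ in $\mathcal D$. They solve (4) with $e^H=\beta\prod z_j$, and*

$$\Lambda_B=\Lambda_*e^{\Phi},\qquad \Phi=\mathcal L[k],\qquad \partial_\nu H=\partial_\nu\mathcal L[1].\tag{C2}$$

*Proof.* The values $Ge^{\pm V}$ stay at distance at least $\frac13$ from $(-\infty,-1]$. The logarithms off $S$, and their derivatives in $V$, are therefore $O(|G|)$. So the right side of (C1) has size and Lipschitz constant $O(\delta)$ in the supremum norm on $\Gamma_\pm$. This gives the fixed point and its analyticity. By (C1), $V$ extends holomorphically to a neighbourhood of $\bar{\mathcal D}\cup S$, and $\oint V\,dz/z=0$.

Apply the argument principle in $\mathcal D$. On $\Gamma_+$ write $d\log(1+A)=d\log A+d\log(1+A^{-1})$, and integrate by parts. The boundary terms at the ends of $S$ cancel, because $\log A=\log(1+A)-\log(1+A^{-1})$ there. For holomorphic $F$ we obtain

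$$\sum_jF(z_j)=\frac1{2\pi i}\oint_{\Gamma_+}F\,d\log A+\mathcal L[zF'].$$

The choice $F=1$ shows that there are $M$ zeros.

Now let $F=F_++F_-$. Here $F_+$ is holomorphic on and inside $\Gamma_+$ and vanishes at $0$, while $F_-$ is holomorphic on and outside $\Gamma_-$ and vanishes at $\infty$. By residues,

$$\frac1{2\pi i}\oint F\,d\log g=N[F_+(r)+F_-(1/r)],\qquad \frac1{2\pi i}\oint Q_a(z/z')F(z')\frac{dz'}{z'}=F_+(az)+F_-(z/a)$$

for $0<a\le q_0$. Write $\oint F\,dV=-\oint V\,dF$, insert (C1), and apply the second identity to $zF'$. This gives

$$\sum_jF(z_j)=N[F_+(r)+F_-(1/r)]+\mathcal L\Big[z\frac d{dz}\sum_{n\ge0}\big(F_+(q^nz)+F_-(q^{-n}z)\big)\Big].\tag{C3}$$

First take $F_+=\log(1-qz/z_0)$ and $F_-=-\log(1-qz_0/z)$, with $z_0\in\mathcal D$. The last term of (C3) is then $V(z_0)$. Exponentiating,

$$\Big(\frac{B_r(z_0)}{B_{qr}(z_0)}\Big)^N\prod_lB_q(z_0/z_l)=\frac{(-1)^MA(z_0)}{\beta\prod_lz_l}.$$

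At $z_0=z_j$ this is (4).

Next take $F_+=\log[(1-qrz)/(1-rz)]$ and $F_-(z)=F_+(1/z)$. The sum in (C3) telescopes, and the last term is $\mathcal L[k]$. Since $(1-qr^2)/(1-r^2)=w/(w-r)$, equation (5) gives $\Lambda_B=\Lambda_*e^\Phi$.

Finally, with a dot denoting $\partial_\nu$, direct differentiation gives

$$\partial_\nu\mathcal L[1]=\frac1{2\pi i}\oint_{\Gamma_+}(1+\dot V)\frac{dz}z-\frac1{2\pi i}\oint_{\partial\mathcal D}\frac{\dot A}{1+A}\frac{dz}z=1+\partial_\nu\log\prod_jz_j .\qquad∎$$

**Symmetries.** Inverting the contours maps a solution $V(z)$ at $\nu$ to the solution $-V(1/z)$ at $-\nu$. In our applications $\mathcal L[1]$ is therefore odd in $\nu$, and $\Phi$ is even.

At $\nu=0$ the roots are invariant under $z\to1/z$. Since $A(-1)=1$, the point $-1$ is not a root, so $\prod z_j=1$. Hence

$$H=\mathcal L[1].$$

For real $\nu$ the roots are invariant under conjugation, and $H$ is real. At $q=\nu=0$ we have $A=g$, which equals $-1$ at the $M$ points $e^{ix_j^0}$. Lemma 1 thus applies, with $\tau=\nu$, whenever these points lie in $\mathcal D$.

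## Appendix D: The zigzag phase

Write $z=e^{u+i\alpha}$, $J=z+1/z$ and $\phi=N^{-1}\log|g|$. Then

$$\partial_u\phi-i\partial_\alpha\phi=D-1+\frac{1-r^2}{1+r^2-rJ}.\tag{D1}$$

In particular,

$$\partial_\alpha\phi>0\quad\text{for }u<0,\ 0<\alpha<\pi.\tag{D2}$$

**Proof of Theorem 1(b).** On the unit circle $\phi=0$ and $\partial_u\phi\ge D-D_*>0$. For small $\kappa$ and $|\nu|<1$, the circles $|z|=e^{\mp\kappa}$ are therefore admissible, with $\delta=O(e^{-cN})$. Lemmas 1 and 2 give the estimate for $\Lambda(0)$.

At $\nu=0$ the two symmetries make $V$ imaginary on the unit circle, with $V(\pm1)=0$. The phase $Z_0+\mathrm{Im}\,V$ is strictly increasing, so it takes each value $2\pi I_j$ once. This accounts for all $M$ roots. ∎

**Contours for Theorem 2.** By (D1), $\partial_u\phi>0$ exactly when $J$ lies in the open disc with diameter $[-2\cosh\eta,\,r+1/r]$. This disc contains $[-2,2]$. At fixed $\alpha$, the squared distance from $J$ to its centre is a convex quadratic function of $\cosh u$.

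Hence $\partial_u\phi>0$ exactly for $|u|<U(\alpha)$, where $U$ is smooth and even, $U(0)=-\log r$ and $U(\pi)=\eta$.

On the curve $u=-U$ we have $\partial_u\phi=0$. By (D2), $\phi$ has its only maximum on this curve at $z_c=-e^{-\eta}$. Direct calculation gives

$$g(z_c)=e^{-NI},\qquad k(z_c)=\sigma,\qquad \partial_u^2\phi(z_c)=-\partial_\alpha^2\phi(z_c)=(1-D)\sigma .\tag{D3}$$

Thus $\phi\le-I-c(\alpha-\pi)^2$ on this curve, for $0\le\alpha\le2\pi$. Also $\phi$ is odd in $u$. So for $|\mu|\le I$ the level set $\phi=\mu$ in $|u|\le U$ is a graph $u_\mu(\alpha)$, continuous in $(\mu,\alpha)$.

Let $\mathcal B=e^{NI}/N$. For $1/\mathcal B\le|\beta|\le\mathcal B$ put $\mu=-N^{-1}\log|\beta|$. Fix a small $\kappa$, and choose a smooth even function $\tilde u$ within $\kappa/2$ of $u_\mu$. By compactness, finitely many choices serve for all $\mu$. Take

$$\Gamma_-:\ u=\max(\tilde u-\kappa,-U),\qquad \Gamma_+:\ u=\min(\tilde u+\kappa,U).$$

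Where $u=\tilde u\mp\kappa$, strict monotonicity of $\phi$ and compactness give $|G|\le e^{-cN}$. Where $u=\mp U$, we have $|G|\le N^{-1}e^{-cN(\alpha-\pi)^2}$. The contours are therefore admissible for every value of $\arg\beta$, with $S$ empty and $\delta=O(N^{-3/2})$.

The solution does not depend on the choice of $\tilde u$. Indeed, $V$ extends to the union of two such regions, where it is still $O(\delta)$. Between the two inner contours $|\beta g|\le1/N$ by monotonicity, and the outer ones are similar. Cauchy's theorem shows that $V$ solves both versions of (C1), and uniqueness applies.

Hence $H$ and $\Phi$ are holomorphic on the whole annulus in $\beta$. At $\beta=1$ the region $\mathcal D$ contains the unit circle, so Lemma 1 gives $\Lambda_B=\Lambda(H)$ for $\beta>0$.

**Proof of Theorem 2.** On $|\beta|=\mathcal B$ the contribution of $\Gamma_+$ is exponentially small. On $\Gamma_-$ we have $\log(1+A)=\beta g+O(|G|/N)$. So for $F=1$ or $F=k$,

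$$\mathcal L[F]=\frac\beta{2\pi i}\oint_{\Gamma_-}Fg\,\frac{dz}z+O(N^{-5/2}).$$

By (D3) and the saddle-point method, the coefficient of $\beta$ here is $F(z_c)\,\epsilon_N(1+O(1/N))$.

By symmetry the Laurent series have the form

$$H=2\sum_{n\ge1}a_n\sinh n\nu,\qquad \Phi=c_0+2\sum_{n\ge1}c_n\cosh n\nu.$$

Cauchy's formula on $|\beta|=\mathcal B$ gives

$$a_1=\epsilon_N(1+O(1/N)),\qquad c_1=\sigma\epsilon_N(1+O(1/N)),\qquad |a_n|+|c_n|\le C\frac{\epsilon_N}{N}\mathcal B^{1-n}\quad(n\ge2).$$

For real $\nu$ we have $\cosh n\nu\le e^{(n-1)|\nu|}\cosh\nu$ and $|\sinh n\nu|\le ne^{(n-1)|\nu|}|\sinh\nu|$. For $|\nu|\le\log(\mathcal B/2)$ it follows that

$$H=2\epsilon_N\sinh\nu\,(1+O(1/N)),\qquad \frac{d\Phi}{dH}=\sigma\tanh\nu\,(1+O(1/N)).$$

Since $\mathcal B\epsilon_N$ is of order $N^{-3/2}$, this range covers $|H|\le N^{-2}$. Eliminating $\nu$ and integrating gives (10) and the formula for $E_N$.

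Finally, $\det(T(H)-\Lambda_*e^\Phi)$ is holomorphic in $\beta$ and vanishes for $\beta>0$. It therefore vanishes at $\beta=-1$, where $H=0$. The corresponding eigenvalue satisfies

$$\log\frac{\Lambda(0)}{\Lambda_1}=4\sum_{n\text{ odd}}c_n=4\sigma\epsilon_N(1+O(1/N)).\qquad∎$$

## Appendix E: The scaling function

We prove Theorem 3. Put $z=-e^{i\zeta/\ell}$. Since $P_r(\pi+\theta)=m+\frac14m(1-m^2)\theta^2+O(\theta^4)$, for $|\zeta|/\ell$ small we have

$$\log g=i\big(\zeta^3/3+t_N\zeta\big)+O(|\zeta|^5/\ell^2),\qquad k=-i\chi\,\zeta/\ell+O(|\zeta|^3/\ell^3).\tag{E1}$$

For a small fixed $\kappa$ choose

$$\Gamma_\mp:\quad \mathrm{Im}\,\zeta=\pm\min\Big\{\big(t+\tfrac13(\mathrm{Re}\,\zeta)^2\big)_+^{1/2},\ \kappa\ell\Big\},\qquad|\mathrm{Re}\,\zeta|\le\pi\ell .$$

For $t\le0$ the contours share the real segment $S=[-X_0,X_0]$, where $X_0=(-3t)_+^{1/2}$. For $t>0$, $S$ is empty.

Their hyperbolic parts consist of the points $\zeta=\pm X\pm iY$, with $X,Y$ as in section V. On the upper arms $i(\zeta^3/3+t\zeta)=-y$, and on the lower arms it equals $+y$.

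**Admissibility.** Let $\nu$ lie in a rectangle $|\mathrm{Re}\,\nu|\le\nu_0$, $|\mathrm{Im}\,\nu|\le1$. By (E1), $G\to e^{\pm\nu-y}$ uniformly on bounded parts of the arms. If $\kappa$ is small, then $|G|\le Ce^{-c|\zeta|^3}$ along their whole length.

In particular $|G|\le e^{-cN}$ where the arms join the circular parts of the contours. By (D2) and inversion symmetry, the same bound holds on the circular parts. At the ends of $S$, $\log\beta g\to\nu$.

The contours are therefore admissible with $\delta=O(1/\ell)$, and $V\to0$ uniformly.

**Selection of the maximal eigenvalue.** When $S$ is not empty, (E1) gives $Z_0(\pi-X_0/\ell)=\pi M+o(1)$. By concavity, $Z_0>\pi(M-1)$ on $[\pi-X_0/\ell,\pi]$. So the points $e^{ix_j^0}$ avoid $S$ and lie in $\mathcal D$. Lemma 1 gives $\Lambda_B=\Lambda(H)$ for real $\nu$.

**The limit.** We have $dz/(2\pi iz)=d\zeta/(2\pi\ell)$. Combining the left and right arms, dominated convergence gives, uniformly on the rectangle,

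$$\ell H\to\frac1\pi\int\log\frac{1+e^{\nu-y}}{1+e^{-\nu-y}}\,dX+\frac{X_0\nu}\pi,$$

$$\frac{\ell^2\Phi}{\chi}\to\frac1\pi\int\log\big[(1+e^{\nu-y})(1+e^{-\nu-y})\big]\,d(XY)+\frac1{2\pi}\int_{-X_0}^{X_0}\zeta\Big(\frac{\zeta^3}3+t\zeta\Big)d\zeta .$$

Integrate the first line by parts. The boundary term cancels $X_0\nu/\pi$, leaving (12). In the second line the boundary term vanishes, and the last integral equals $-2X_0^5/45\pi$. This gives (13).

Since $\mathcal H$ is strictly increasing, there are $\nu_N\to\nu$ with $\ell H(\nu_N)=\mathcal H(\nu)$. This proves the first limit in (14).

The convergence is uniform on a complex neighbourhood of $\nu=0$, so the derivatives converge too. As $E_N=\Phi''(0)/H'(0)^2$, the second limit follows. ∎

For $t>0$ and $|\nu|<\frac23t^{3/2}$, the limiting value of $|G|$ is less than $1$ on the contours, and the logarithms may be expanded. The integral

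$$\frac1{2\pi}\int e^{in(\zeta^3/3+t\zeta)}d\zeta=n^{-1/3}\mathrm{Ai}(n^{2/3}t)$$

and its derivative in $t$ then give (15).
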